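\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bC}{\mathbf C}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Band Gap Invariants and Surface Waves of the Maxwell Equations\\ for Aperiodic and Dispersive Media in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
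\maketitle

\begin{abstract}
We consider Maxwell's equations in three-dimensional media with bounded measurable coefficients, which may be periodic, quasi-periodic or random. The projection onto the modes below a band gap is singular at zero frequency, where these modes meet the kernel of the curl operator. We remove the singularity by a bounded perturbation which opens a gap above zero and leaves an infinite-dimensional kernel at zero. This assigns a $K$-theory class to each band gap, a problem left open by Feistl and Schulz-Baldes, and yields a gap labelling theorem. We then prove the bulk-interface correspondence of Haldane and Raghu for stationary ergodic media separated by an arbitrary junction layer or bounded by a perfect conductor. Lossless dispersion is allowed if the material matrix is positive at the working frequency. Finally, we show that a perfectly conducting wall of irrational orientation fills every gap of a periodic medium with surface spectrum.
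\end{abstract}

\section{Introduction}

We study electromagnetic waves which travel along a flat interface in $\R^3$ at a frequency in a band gap of the adjacent media. Haldane and Raghu \cite{HR08,RH08} predicted that the net number of such waves is the jump, across the interface, of the Chern number of all modes below the gap. The corresponding statement for Schr\"odinger operators is well understood, also with disorder \cite{KRS02,EG02}.

Two obstacles are specific to Maxwell's equations. First, the modes below the gap extend down to frequency zero, which is an eigenvalue of infinite multiplicity. Their spectral projection is discontinuous in the quasi-momentum \cite{DL14} and does not belong to the algebra in which topological invariants are defined. Second, the gyrotropic materials which produce non-zero Chern numbers are dispersive. Infinitely many bands may then lie below the gap, and the sum of their Chern numbers may be meaningless \cite{PS22}.

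The closest earlier work is that of Feistl and Schulz-Baldes \cite{FS26}, who treat periodic non-dispersive media. In two dimensions they regularize the lowest band and prove the correspondence in $K$-theory. In three dimensions they obtain the equality of the numerical invariants by a layer stacking argument. They point out that no useful regularization is known in 3D, and they leave open the definition of the bulk invariant as a $K$-theory class. Random and quasi-periodic media are not treated there. Qiu and Zhang \cite{QZ25} consider a scalar two-dimensional model on large finite domains. In the physics literature, a derivation for dispersive systems which are periodic in two directions and closed in the third is given in \cite{Si19}. The singularity in 3D is handled in \cite{CPJS22}, at the level of symmetry data, by adding a longitudinal mode. The observation that the dispersion can be frozen at the gap frequency is used in \cite{PSS26}, where the correspondence is taken as known.

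In this paper we give a regularization in 3D. We replace $\curl$ by $e^{-\kappa\cdot x}\curl e^{\kappa\cdot x}$ in one of the two Maxwell equations and by its adjoint in the other. This is Witten's deformation \cite{Wi82} for a linear function. It gives the transverse waves a mass and keeps the longitudinal fields at frequency zero. No Bloch decomposition is needed, so we can treat aperiodic media, interfaces of any orientation, and junctions without any translation symmetry. We also show that the regularization does not change the invariants: they are given by the usual formulas, applied to the singular projection itself.

The same construction applies to gaps with zero Chern numbers. Meade et al.\ \cite{MBRJ91} argued, by counting modes, that a photonic crystal has surface waves for some choice of its termination. For Schr\"odinger operators, rigorous results of this kind are due to Kellendonk \cite{Ke05}, Hempel and Kohlmann \cite{HK11} and Gontier \cite{Go21}. We prove such a result for Maxwell's equations with a perfectly conducting wall.

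\subsection{The Mathematical Setting}

Let $\cO$ be $\R^3$ or $\R^3_+:=\{x_1>0\}$. On fields $\Psi=(E,H)\in L^2(\cO)^6$ we consider the self-adjoint operator
$$
R:=\begin{pmatrix}0&\ri\curl\\-\ri\curl&0\end{pmatrix}=-\ri\sum_{j=1}^3A_j\partial_{x_j},\qquad A_j:=\begin{pmatrix}0&-e_j\times\\ e_j\times&0\end{pmatrix}.
$$
Its domain is $H(\curl)^2$ on $\R^3$ and $H_0(\curl)\times H(\curl)$ on $\R^3_+$, which models a perfectly conducting wall. Note that $\Psi^*A_j\Psi=2\,\mathrm{Re}(\overline E\times H)_j$ is the energy flux.

A \textbf{weight} is a measurable Hermitian $6\times6$ matrix function with $0<w_-\le W(x)\le w_+<\infty$. It contains the permittivity, the permeability and any magneto-electric coupling. The time-harmonic Maxwell equations $R\Psi=\omega W\Psi$ are the spectral problem for $M:=W^{-1/2}RW^{-1/2}$. For $\kappa\in\R^3$ we define
\begin{equation}\label{E:Rk}
R_\kappa:=\begin{pmatrix}0&\ri(\curl-\kappa\times)\\-\ri(\curl+\kappa\times)&0\end{pmatrix},\qquad M_\kappa:=W^{-1/2}R_\kappa W^{-1/2}.
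\end{equation}
The difference $R_\kappa-R$ is a constant Hermitian matrix of norm $|\kappa|$. On $\R^3_+$ we always take $\kappa_1=0$.

\subsubsection{Stationary Media and Their Invariants}

Let $T$ be an ergodic action of $\R^3$ on a standard probability space $(\Theta,\mathbb P)$. A \textbf{stationary medium} is a jointly measurable family of weights on $\R^3$, with common bounds $w_\pm$, such that $W_{T_y\theta}=W_\theta(\cdot+y)$. We usually omit $\theta$. The spectrum of $M$ is almost surely constant, and the components of its complement in $(0,\infty)$ are the \textbf{gaps}. Media with gaps exist \cite{Fi03}.

Let $\chi_m$ be the indicator function of $m+[0,1)^3$, $m\in\Z^3$, and let $\sT_yu:=u(\cdot+y)$. The essentially bounded measurable families with $K_{T_y\theta}=\sT_yK_\theta\sT_y^*$ form a von Neumann algebra with the normal semifinite trace $\cT(K):=\mathbb E\Tr\chi_0K\chi_0$, see e.g.\ \cite{LPV07}. We write $\|K\|_\cT:=\cT(K^*K)^{1/2}$ and $\partial_jK:=\ri[K,x_j]$. The operator $\partial_j$ multiplies the integral kernel by $\ri(y_j-x_j)$ and is closed in $L^2(\cT)$. For a projection $P$ with $P,\partial_jP\in L^2(\cT)$, the \textbf{Chern vector} $\bC(P)$ is given, as in \cite{BES94}, by
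$$
C_3(P):=2\pi\ri\,\cT\big(P[\partial_1P,\partial_2P]\big)
$$
and cyclic permutations.

We say that the medium has a \textbf{compact hull} if $\Theta$ is a compact metric space, $T$ is continuous, $\mathbb P$ has full support, and $\theta\mapsto W_\theta\in L^1_{\rm loc}$ is continuous. All periodic weights and all continuous quasi-periodic weights are of this type. The algebra $\cA:=M_6(C(\Theta)\rtimes\R^3)$ is then the closed linear span, in the norm $\sup_\theta\|K_\theta\|$, of the families
\begin{equation}\label{E:gen}
\phi(-\ri\nabla)\,a(T_x\theta),\qquad \phi\in\mathcal S(\R^3),\quad a\in C(\Theta,\mathbb C^{6\times6}).
\end{equation}
The products in the opposite order span the same algebra.

\subsubsection{Dispersive Media and the Surface Flux}

We describe lossless dispersion by $q\ge0$ auxiliary fields, cf.\ \cite{RH08,FSc05}. Let $\mathbb W,\mathbb V$ be bounded measurable Hermitian matrix functions of size $6+q$ on $\cO$, with $\mathbb W$ uniformly positive, and set
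$$
\mathbb M:=\mathbb W^{-1/2}\big((R\oplus0)+\mathbb V\big)\mathbb W^{-1/2}.
$$
For $\omega>0$ write $\mathbb B:=\omega\mathbb W-\mathbb V$ in $2\times2$ block form. If $\mathbb B_{22}$ has a bounded inverse, then elimination of the auxiliary fields gives $R\Psi=\omega W(x,\omega)\Psi$, where
\begin{equation}\label{E:frozen}
\omega W(x,\omega):=\mathbb B_{11}-\mathbb B_{12}\mathbb B_{22}^{-1}\mathbb B_{21}.
\end{equation}
This covers all laws $\omega W(x,\omega)=\omega W_\infty-V+\Xi^*(\Omega-\omega)^{-1}\Xi$ with $x$-dependent matrices. The lossless Drude and Lorentz models, magnetized plasmas and ferrites are of this form.

Let $v_2:=\mathbb W^{-1/2}(A_2\oplus0)\mathbb W^{-1/2}$. For a function $g$ supported in a bulk gap, the \textbf{surface flux} in the $x_2$-direction, per unit length in $x_3$, is
\begin{equation}\label{E:flux}
J(g):=\lim_{\mathbb N\ni\ell\to\infty}\frac1{2\ell}\Tr\Big(1_{\{0<x_2<1,\ |x_3|<\ell\}}\,v_2\,g(\mathbb M)\Big).
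\end{equation}
If $\int g=1$, then $2\pi J(g)$ is the net number of surface channels per unit length.

\subsection{Main Results}

For $\omega$ in a gap of a stationary medium we set $P_\kappa:=1_{(0,\omega)}(M_\kappa)$. Thus $P_0$ projects onto the physical modes of positive frequency below the gap.

\begin{mainthm}[bulk invariants]\label{T:A}
Let $\omega$ lie in a gap of a stationary medium. There is $\kappa_0>0$ such that the following holds for $0<|\kappa|<\kappa_0$.
\begin{itemize}
\item[(a)] (\textbf{regularization}) $M_\kappa$ has no spectrum in $(0,|\kappa|/w_+)$ and none near $\omega$.
\item[(b)] (\textbf{invariants}) $P_0$ and $\partial_jP_0$ belong to $L^2(\cT)$, and they are the limits in $L^2(\cT)$ of $P_\kappa$ and $\partial_jP_\kappa$ as $\kappa\to0$. Moreover,
$$N(\omega):=\cT(P_0)=\cT(P_\kappa),\qquad \bC:=\bC(P_0)=\bC(P_\kappa).$$
\item[(c)] (\textbf{$K$-theory class and gap labelling}) If the medium has a compact hull, then $P_\kappa\in\cA$, and its class in $K_0(\cA)$ does not depend on $\kappa$. In particular, $N(\omega)\in\cT_*K_0(\cA)$.
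\end{itemize}
\end{mainthm}

For the proof see Section \ref{S:gen} (for (a) and (b)) and Section \ref{S:hull} (for (c)).

\begin{mainthm}[bulk-interface correspondence]\label{T:B}
Let $\omega$ lie in a gap of two stationary media $W^\pm$ with Chern vectors $\bC^\pm$. For almost every pair $(\theta_+,\theta_-)$ the following holds. Let $\mathbb M$ be any operator as above such that $\mathbb B_{22}$ has a bounded inverse and $W(\cdot,\omega)$ is a weight.
\begin{itemize}
\item[(a)] (\textbf{interface}) Suppose that $\cO=\R^3$ and that $W(x,\omega)=W^\pm_{\theta_\pm}(x)$ for $\pm x_1>a$, with some $a>0$. Then there is an open interval $\cI\ni\omega$ such that, for all $g\in C_c^\infty(\cI)$, the limit \eqref{E:flux} exists and
\begin{equation}\label{E:BEC}
2\pi J(g)=(C_3^+-C_3^-)\int_\R g.
\end{equation}
If $q=0$ and $\mathbb V=0$, then $\cI$ can be taken to be the intersection of the two gaps.
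\item[(b)] (\textbf{wall}) If $\cO=\R^3_+$ and $W(x,\omega)=W^+_{\theta_+}(x)$ for $x_1>a$, then the same holds with $\bC^-:=0$.
\item[(c)] (\textbf{surface spectrum}) In both cases, $(\bC^+-\bC^-)\times e_1\ne0$ implies $\cI\subset\sigma(\mathbb M)$.
\end{itemize}
\end{mainthm}

The proof is given in Section \ref{S:flux}. Nothing beyond positivity and boundedness is assumed in the layer $|x_1|\le a$. Since the class of stationary media is invariant under rotations, the orientation is arbitrary. For an interface with unit normal $\nu$ pointing into the medium $W^+$, the flux along a unit tangent vector $t$ is given by \eqref{E:BEC} with the factor $(\bC^+-\bC^-)\cdot(\nu\times t)$. For a dispersive medium, $\bC^\pm$ belongs to the non-dispersive medium obtained by freezing \eqref{E:frozen} at $\omega$.

In the last result, $M^s_\theta$ denotes the Maxwell operator with weight $W_\theta$ on $\{x_1>s\}$ and a perfectly conducting wall at $x_1=s$.

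\begin{mainthm}[filling of the gaps]\label{T:C}
Consider a stationary medium with a compact hull.
\begin{itemize}
\item[(a)] (\textbf{general media}) The union of the spectra $\sigma(M^0_\theta)$, $\theta\in\Theta$, is dense in $(0,\infty)$.
\item[(b)] (\textbf{irrational walls}) If every orbit of the translations parallel to the wall is dense in $\Theta$, then $[0,\infty)\subset\sigma(M^0_\theta)$ for every $\theta$. For a periodic medium this applies whenever the normal is not parallel to a vector of the dual lattice.
\item[(c)] (\textbf{periodic media}) For a periodic medium and any orientation of the wall, each $\omega>0$ belongs to $\sigma(M_\theta^s)$ for some $s$.
\end{itemize}
\end{mainthm}

For the proof see Section \ref{S:fill}. The spectrum inside a bulk gap is surface spectrum, in the sense of Lemma \ref{L:dec}(a).

We do not treat mobility gaps, nor materials whose matrix $W(x,\omega)$ is indefinite at the working frequency. In the latter case the correspondence can acquire corrections from the interface, see \cite{FB26} for a planar plasma model.

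\section{Preliminaries}

\subsection{The Deformed Operator}

Let $r:=\mathrm{diag}(-1,1,1)$ and $\Gamma(E,H)(x):=(-rE(rx),rH(rx))$. If $\kappa_1=0$, then $\Gamma$ commutes with $R_\kappa$ on $\R^3$. The restriction of $R_\kappa$ to $\{\Gamma\Psi=\Psi\}$ is the operator on $\R^3_+$, since for such fields the tangential part of $E$ is odd and that of $H$ is even. Let $\widetilde W$ be the extension of a weight on $\R_+^3$ which commutes with $\Gamma$, and let $\widetilde M_\kappa$ be the corresponding operator on $\R^3$. Then, with $1_+:=1_{\{x_1>0\}}$,
\begin{equation}\label{E:refl}
f(M_\kappa)=1_+f(\widetilde M_\kappa)(1+\Gamma)1_+
\end{equation}
for bounded Borel functions $f$. Operators on $\R^3_+$ are always extended by zero. We denote the Schatten norms by $\|\cdot\|_p$.

\begin{lemma}\label{L:free}
$R_\kappa$ has no spectrum in $(0,|\kappa|)$, and $S_\kappa:=R_\kappa(1+R_\kappa^2)^{-1}$ satisfies $\sup_{m,\kappa}\|\chi_mS_\kappa\|_4<\infty$. On $\R^3$, the operator $S_\kappa$ is a Fourier multiplier whose symbol is continuous and vanishes at infinity, and
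$$\cT\big(1_{(0,s]}(R_\kappa)\big)=(s^2-|\kappa|^2)_+^{3/2}/(3\pi^2).$$
\end{lemma}

\begin{proof}
On $\R^3$, the symbol of $\curl+\kappa\times$ is $\zeta\times$ with $\zeta=\ri\xi+\kappa$. We have $(\zeta\times)^*(\zeta\times)=|\zeta|^2-\zeta\zeta^*$. Hence the symbol of $R_\kappa$ has the eigenvalues $0$ and $\pm(|\xi|^2+|\kappa|^2)^{1/2}$, each with multiplicity two. The symbol of $S_\kappa$ is bounded by $2/(1+|\xi|)\in L^4(\R^3)$, so the Schatten bound follows from the inequality $\|f(x)\phi(-\ri\nabla)\|_4\le C\|f\|_{L^4}\|\phi\|_{L^4}$, see \cite[Theorem 4.1]{Sim05}. For $\R^3_+$ use \eqref{E:refl} with $W=1$.
\end{proof}

From $R_\kappa=R_\kappa S_\kappa R_\kappa+S_\kappa$ we obtain, with $X:=(M_\kappa-\ri)^{-1}$,
\begin{equation}\label{E:param}
M_\kappa X^2=(1+\ri X)W^{1/2}S_\kappa W^{1/2}(1+\ri X)+XW^{-1/2}S_\kappa W^{-1/2}X.
\end{equation}
This identity will replace elliptic regularity. The next lemma is a form of the min-max principle.

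\begin{lemma}\label{L:comp}
$M_\kappa$ has no spectrum in $(0,|\kappa|/w_+)$. For a stationary medium and $s>0$,
\begin{equation}\label{E:IDS}
(w_-^2s^2-|\kappa|^2)_+^{3/2}\le3\pi^2\,\cT\big(1_{(0,s]}(M_\kappa)\big)\le w_+^3s^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be in the range of $\Pi:=1_{[\varepsilon,s]}(M_\kappa)$, where $\varepsilon>0$, and set $\Phi:=W^{-1/2}M_\kappa^{-1}u$. Then $R_\kappa\Phi=W^{1/2}u$ and
$$\langle R_\kappa\Phi,\Phi\rangle=\langle u,M_\kappa^{-1}u\rangle\ge\|u\|^2/s\ge\|R_\kappa\Phi\|^2/(w_+s).$$
The function $\lambda-\lambda^2/(w_+s)$ is negative outside $[0,w_+s]$. Therefore $1_{(0,w_+s]}(R_\kappa)\Phi=0$ implies $R_\kappa\Phi=0$, i.e., $u=0$. Thus $1_{(0,w_+s]}(R_\kappa)W^{-1/2}M_\kappa^{-1}\Pi$ is injective on the range of $\Pi$.

If $w_+s<|\kappa|$, Lemma \ref{L:free} gives $\Pi=0$. In the stationary case, the polar decomposition gives $\cT(\Pi)\le\cT(1_{(0,w_+s]}(R_\kappa))$. Letting $\varepsilon\to0$, we get the upper bound. For the lower bound, exchange the roles of $R_\kappa$ and $M_\kappa$ and replace $W$ by $W^{-1}$.
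\end{proof}

\subsection{Notation and Local Estimates}

For $1\le p\le\infty$ and $\alpha\subset\{1,2\}$, let $\fA_p^\alpha$ be the space of operators $K$ for which all seminorms
$$\sup_{m,n\in\Z^3}\ \langle m-n\rangle^N\prod_{j\in\alpha}\langle m_j\rangle^N\,\|\chi_mK\chi_n\|_p,\qquad N\in\mathbb N,$$
are finite. We write $\fA_p,\fA_p^1,\fA_p^2,\fA_p^{12}$ for the four choices of $\alpha$. By H\"older's inequality, the product maps $\fA_p^\alpha\times\fA_{p'}^{\alpha'}$ continuously into $\fA_{p''}^{\alpha\cup\alpha'}$, where $1/p''=\min\{1,1/p+1/p'\}$. By interpolation,
\begin{equation}\label{E:interp}
K\in\fA_\infty\ \text{ and }\ \sup_m\|\chi_mK\|_p<\infty\quad\text{imply}\quad K\in\fA_{p+1}.
\end{equation}

All operators below have the form
\begin{equation}\label{E:L}
L=G^*\big((R-B)\oplus B'\big)G
\end{equation}
on $L^2(\cO)^{6+q}$. Here $G,G^{-1},B,B'$ are bounded measurable matrix functions, and $B,B'$ are Hermitian. For a bounded Lipschitz function $\varphi$ we have $\ri[L,\varphi]=\sum_j(\partial_{x_j}\varphi)v_j$, where $v_j:=G^*(A_j\oplus0)G$ is bounded.

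We call $L$ \textbf{admissible} if, in addition, $B$ is uniformly positive and $B'$ has a bounded inverse. For example, $M_\kappa-\omega$ is admissible if $|\kappa|<\omega w_-$. All estimates below depend on the coefficients only through the bounds just named.

\begin{lemma}\label{L:loc}
We have $f(L)\in\fA_\infty$ for all $f\in C_c^\infty(\R)$. Moreover, $f(L)\in\fA_1$ in each of the following cases:
\begin{itemize}
\item[a)] $L=M_\kappa$ and $f\in C_c^\infty(\R\setminus\{0\})$,
\item[b)] $L$ is admissible and $f\in C_c^\infty((-\eta_0,\eta_0))$, where $\eta_0>0$ depends only on the bounds.
\end{itemize}
\end{lemma}

In these two cases we call $f$ \textbf{regular} for $L$. For a regular $f$ there is always a regular $h$ with $hf=f$.

\begin{proof}
We use the Combes--Thomas argument. Let $0<|\mathrm{Im}\,z|\le1$ and $\|\nabla\varphi\|_\infty\le c|\mathrm{Im}\,z|$ with a small $c>0$. Then $\|e^\varphi Le^{-\varphi}-L\|\le|\mathrm{Im}\,z|/2$. Taking for $\varphi$ a truncated multiple of $|x-n|$, we get
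$$\|\chi_m(L-z)^{-1}\chi_n\|\le C|\mathrm{Im}\,z|^{-1}e^{-c|\mathrm{Im}\,z||m-n|}.$$
Each $\fA_\infty$-seminorm of the resolvent is therefore bounded by a power of $|\mathrm{Im}\,z|^{-1}$. The first claim follows from the Helffer--Sj\"ostrand formula
\begin{equation}\label{E:HS}
f(L)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(z)\,(L-z)^{-1}\,\mathrm d^2z,
\end{equation}
where $\tilde f$ is a compactly supported extension of $f$ with $\bar\partial\tilde f=O(|\mathrm{Im}\,z|^\infty)$.

a) Since $S_\kappa$ is the mean of $(R_\kappa\pm\ri)^{-1}$, Lemma \ref{L:free} and \eqref{E:interp} give $S_\kappa\in\fA_5$. By \eqref{E:param}, $M_\kappa(M_\kappa-\ri)^{-2}\in\fA_5$. Dividing a regular $h$ by $\lambda(\lambda-\ri)^{-2}$, we find $h(M_\kappa)\in\fA_5$. Hence $f(M_\kappa)=f(M_\kappa)h(M_\kappa)^5\in\fA_1$.

b) Absorbing $B^{1/2}$ into $G$, we can write $L=G^*((M-1)\oplus B')G$, where $M$ has the weight $B$. As $(\lambda+1)(\lambda-1)=(\lambda-\ri)^2+2\ri\lambda$, we have $YL=1-K$ on the domain of $L$, with
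\begin{align*}
Y&:=G^{-1}\big((M+1)(M-\ri)^{-2}\oplus(B')^{-1}\big)(G^*)^{-1}\in\fA_\infty,\\
K&:=-2\ri\,G^{-1}\big(M(M-\ri)^{-2}\oplus0\big)G\in\fA_5.
\end{align*}
Let $\rho:=\langle x-m\rangle^{-4}$. Then $\|\rho Y\rho^{-1}\|\le C_0$ and $\|\rho K\|_5\le C_0$, uniformly in $m$. Set $\eta_0:=1/(2C_0)$ and $\Pi:=1_{[-\eta_0,\eta_0]}(L)$. Iteration of $\rho\Pi=\rho K\Pi+(\rho Y\rho^{-1})(\rho\Pi)(L\Pi)$ gives
$$\rho\Pi=\sum_{k\ge0}(\rho Y\rho^{-1})^k\rho K\Pi(L\Pi)^k,\qquad\text{so that}\quad\|\rho\Pi\|_5\le2C_0.$$
By \eqref{E:interp}, $h(L)\in\fA_6$ for regular $h$, and $f(L)=f(L)h(L)^6\in\fA_1$.
\end{proof}

\begin{lemma}\label{L:dec}
\begin{itemize}
\item[(a)] Let $L$ on $\cO$ and $L^+$ on $\R^3$ have the same coefficients for $x_1>a\ge0$. Let $\psi(x_1)$ be smooth, with $\psi=0$ for $x_1\le a+1$ and $\psi=1$ for $x_1\ge a+2$. If $f$ is regular for both operators, then $f(L^+)\psi-\psi f(L)\in\fA_1^1$. The same holds on the side $x_1<-a$.
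\item[(b)] Let the coefficients of $L_t$ be Lipschitz in $t\in[0,1]$ with values in $L^\infty$, with uniform bounds. If $f,h\in C_c^\infty(\R)$, $hf=f$, and $h(L_t)$ is bounded in $\fA_1^\alpha$, then $t\mapsto f(L_t)$ is Lipschitz in each seminorm of $\fA_1^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have
$$(L^+-z)^{-1}\psi-\psi(L-z)^{-1}=(L^+-z)^{-1}\,\ri\psi'v_1\,(L-z)^{-1}.$$
By \eqref{E:HS}, $D_f:=f(L^+)\psi-\psi f(L)\in\fA^1_\infty$. For a regular $h$ with $hf=f$ we obtain $D_f=f(L^+)D_h+D_fh(L)\in\fA_1^1$.

(b) Write $(L_t-z)^{-1}=G_t^{-1}X_t^{-1}(G_t^*)^{-1}$ with $X_t:=(R-B_t)\oplus B_t'-z(G_tG_t^*)^{-1}$. The difference $X_t-X_s$ is a multiplication operator of size $O(|t-s|)$. The resolvent identity and \eqref{E:HS} show that $f(L_t)$ and $h(L_t)$ are Lipschitz in $\fA_\infty$. Now use
$$f(L_t)-f(L_s)=\big(f(L_t)-f(L_s)\big)h(L_t)+f(L_s)h(L_s)\big(h(L_t)-h(L_s)\big).\qedhere$$
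\end{proof}

\section{The Bulk Invariants}

\subsection{General Stationary Media}\label{S:gen}

\begin{proof}[Proof of Theorem \ref{T:A}(a),(b)]
Choose $0<\eta<\omega/2$ such that $[\omega-2\eta,\omega+2\eta]$ lies in the gap, and set $\kappa_0:=\eta w_-$. Since $\|M_\kappa-M\|\le|\kappa|/w_-$, the operator $M_\kappa$ has no spectrum in $[\omega-\eta,\omega+\eta]$ for $|\kappa|<\kappa_0$. Together with Lemma \ref{L:comp}, this proves (a). For $\kappa\neq0$ we thus have $P_\kappa=F(M_\kappa)$ whenever
\begin{equation}\label{E:F}
F\in C_c^\infty((0,\omega+\eta)),\qquad0\le F\le1,\qquad F=1\ \text{ near }\ [\,|\kappa|/w_+,\,\omega-\eta\,].
\end{equation}

1) We show that the invariants do not depend on $\kappa\ne0$. By Lemmas \ref{L:loc} and \ref{L:dec}(b), $P_\kappa$ is locally Lipschitz in $\fA_1$, uniformly in $\theta$. Let $P:=P_\kappa$ and $D:=P_{\kappa'}-P_\kappa$. From $PD+DP+D^2=D$ we get
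$$PDP=-PD^2P,\qquad(1-P)D(1-P)=(1-P)D^2(1-P).$$
Hence $\cT(DK)=O(|\kappa'-\kappa|^2)$ for each $K\in\fA_\infty$ which commutes with $P$. We apply this to $K=1$ and to $K=[\partial_1P,\partial_2P]$.

The form $\cT\big(a(\partial_1b\,\partial_2c-\partial_2b\,\partial_1c)\big)$ is invariant under cyclic permutations of $a,b,c$, because $\cT\circ\partial_j=0$. Therefore
$$C_3(P+D)-C_3(P)=6\pi\ri\,\cT\big(D[\partial_1P,\partial_2P]\big)+O(|\kappa'-\kappa|^2)=O(|\kappa'-\kappa|^2).$$
The same holds for $C_1$ and $C_2$. Thus $\cT(P_\kappa)$ and $\bC(P_\kappa)$ are constant on the connected set $\{0<|\kappa|<\kappa_0\}$.

2) We pass to the limit $\kappa\to0$. Let $\Phi$ be smooth, with $\Phi=1$ on $(-\infty,\omega-\eta]$ and $\Phi=0$ on $[\omega+\eta,\infty)$. Set $f_0(\lambda):=\Phi(\lambda)-\Phi(2\lambda)$, so that $f_0\in C_c^\infty((0,\infty))$. Choose $h_0\in C_c^\infty((0,\infty))$ with $h_0f_0=f_0$, and put $f_n:=f_0(2^n\cdot)$, $h_n:=h_0(2^n\cdot)$. Then
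\begin{equation}\label{E:dyadic}
P_\kappa=\sum_{n\ge0}f_n(M_\kappa)\qquad\text{for all }|\kappa|<\kappa_0,\text{ including }\kappa=0.
\end{equation}
By \eqref{E:IDS}, the norms $\|f_n(M_\kappa)\|_\cT$ and $\|h_n(M_\kappa)\|_\cT$ are at most $C2^{-3n/2}$.

Since $e^{\ri sx_j}M_\kappa e^{-\ri sx_j}=M_\kappa-sv_j$, Duhamel's formula gives $\|\partial_jf(M_\kappa)\|\le C\int|t\hat f(t)|\,\mathrm dt$. For $f_n$ and $h_n$ this is at most $C2^n$. The Leibniz rule for $f_n=f_nh_n$ now yields
\begin{equation}\label{E:sum}
\|\partial_jf_n(M_\kappa)\|_\cT\le C\,2^n\,2^{-3n/2}=C\,2^{-n/2},
\end{equation}
uniformly in $\kappa$. So \eqref{E:dyadic} converges in $L^2(\cT)$ together with its derivatives, uniformly in $\kappa$. Each term is continuous in $\kappa$ by Lemma \ref{L:dec}(b). This proves the convergence stated in (b).

In particular, $\cT(P_\kappa)=\|P_\kappa\|_\cT^2\to\cT(P_0)$, and $[\partial_1P_\kappa,\partial_2P_\kappa]$ converges in $L^1(\cT)$. Since $\|P_\kappa\|\le1$ and $L^1\cap L^2$ is dense in $L^1$, we also have $\cT(P_\kappa K)\to\cT(P_0K)$ for all $K\in L^1(\cT)$. Hence $\bC(P_\kappa)\to\bC(P_0)$.
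\end{proof}

\begin{remark}
The estimate \eqref{E:sum} uses the dimension. In the plane its right-hand side would be of order one, and the series could not be summed in this way.
\end{remark}

\subsection{Media with a Compact Hull}\label{S:hull}

The next statement uses neither the measure $\mathbb P$ nor a gap.

\begin{proposition}\label{P:alg}
For a compact hull, $f(M_\kappa)\in\cA$ for all $\kappa\in\R^3$ and $f\in C_c(\R\setminus\{0\})$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the unital $C^*$-algebra of bounded families $K$ with $K\cA\cup\cA K\subset\cA$. It contains the functions $a(T_x\theta)$ and all Fourier multipliers with bounded continuous symbols.

We claim that $W\in\mathcal M$. A mollification $W^\varepsilon_\theta$ of $W_\theta$ has the form $a(T_x\theta)$. The set $\{W_\theta\}$ is translation invariant and compact in $L^2_{\rm loc}$. For $\phi\in\mathcal S(\R^3)$ we therefore get
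\begin{equation}\label{E:moll}
\|(W_\theta-W^\varepsilon_\theta)\phi(-\ri\nabla)\|\le C_\phi\sup_m\|\chi_m(W_\theta-W^\varepsilon_\theta)\|_{L^2}\to0\qquad(\varepsilon\to0),
\end{equation}
uniformly in $\theta$. The claim follows from \eqref{E:gen} and by taking adjoints. Hence also $W^{\pm1/2}\in\mathcal M$.

Next, $R_\kappa-\ri W=(R_\kappa-\ri w_+)+\ri(w_+-W)$ is inverted by a Neumann series with ratio at most $1-w_-/w_+$. Thus $(M_\kappa-\ri)^{-1}=W^{1/2}(R_\kappa-\ri W)^{-1}W^{1/2}$ belongs to $\mathcal M$, and so does every $C_0$-function of $M_\kappa$. By Lemma \ref{L:free}, $S_\kappa\in\cA$. Now \eqref{E:param} gives $M_\kappa(M_\kappa-\ri)^{-2}\in\cA$, and we conclude by dividing $f$ by $\lambda(\lambda-\ri)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}(c)]
Elements of $\cA$ are strongly continuous in $\theta$, and $\mathbb P$ has full support. Hence the gap is present for every $\theta$, and $P_\kappa=F(M_\kappa)$ is a projection in $\cA$. It is norm continuous in $\kappa$ on the connected set $\{0<|\kappa|<\kappa_0\}$, so its class is constant. By (b), its trace is $N(\omega)$.
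\end{proof}

\subsection{Periodic and Quasi-Periodic Media}

For a $\Z^3$-periodic weight, the Bloch fibres of $P_\kappa$, $\kappa\ne0$, form a smooth vector bundle over the whole Brillouin zone. Its rank is $N(\omega)$ and its Chern numbers are the components of $\bC$, so $\bC\in\Z^3$. Step 1) in Section \ref{S:gen} applies equally to a Lipschitz path of stationary media along which $\omega$ stays in a gap. These integers therefore persist under random perturbations which do not close the gap.

Now let $b_1,\dots,b_n\in\R^3$ be linearly independent over $\mathbb Q$. Let $\Theta=\R^n/\Z^n$ and $T_x\theta=\theta+(b_1\cdot x,\dots,b_n\cdot x)$. By Connes' Thom isomorphism and trace formula, the group $\cT_*K_0(C(\Theta)\rtimes\R^3)$ is generated by the numbers $\det(b_i,b_j,b_k)$, see \cite{Co81,Be92} and \cite[Section 5]{Ke21}. Theorem \ref{T:A}(c) thus gives the following labels for photonic quasicrystals.

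\begin{corollary}
Let $W_\theta(x)=\mathsf W(T_x\theta)$ with $\mathsf W$ continuous and positive definite on $\R^n/\Z^n$. In every gap,
$$N(\omega)\in\sum_{i<j<k}\Z\,\det(b_i,b_j,b_k).$$
\end{corollary}

\section{The Surface Flux}\label{S:flux}

We use switch functions, as in \cite{EG02}, and the winding number of \cite{KRS02}. Let $\Lambda(s):=\min\{1,\max\{0,s\}\}$ and
$$\delta_j^sK:=\ri[K,\Lambda(x_j-s)],\qquad\delta:=\delta_2^0.$$
Then $\delta_j^s$ maps $\fA_p^\alpha$ into $\fA_p^{\alpha\cup\{j\}}$, and $\delta L=1_{\{0<x_2<1\}}v_2$.

For $K\in\fA_1^{12}$ the numbers $\tau_\ell(K):=\frac1{2\ell}\Tr(1_{\{|x_3|<\ell\}}K)$ are bounded by a seminorm of $K$. Let $\tau(K)$ be their limit along a fixed free ultrafilter on $\mathbb N$. The value found below for the flux is the same for all ultrafilters, which will prove that \eqref{E:flux} exists. We have
\begin{equation}\label{E:cyc}
\begin{aligned}
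\tau(KK')&=\tau(K'K)&&\text{if }K\in\fA_1^\alpha,\ K'\in\fA_\infty^{\alpha'},\ \alpha\cup\alpha'=\{1,2\},\\
\tau(\delta K)&=0&&\text{if }K\in\fA_1^1.
\end{aligned}
\end{equation}
Indeed, only pairs of cubes separated by one of the planes $x_3=\pm\ell$ contribute to $\tau_\ell([K,K'])$, which is therefore $O(1/\ell)$. The second identity holds because each block $\chi_m(\delta K)\chi_m$ has trace zero.

\subsection{Invariance of the Flux}

An open interval $\cI$ is a \textbf{surface interval} of $L$ if $g(L)\in\fA_1^1$ for all $g\in C_c^\infty(\cI)$. Suppose that $L$ agrees for $\pm x_1>a$ with operators $L^\pm$ on $\R^3$ which have no spectrum in $\cI$, and that all $g\in C_c^\infty(\cI)$ are regular. Then $\cI$ is a surface interval by Lemmas \ref{L:loc} and \ref{L:dec}(a). On $\R^3_+$ only $L^+$ is needed. For such $g$ we set $J_L(g):=\tau(\delta L\,g(L))$.

\begin{lemma}\label{L:chain}
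Let $\cI$ be a surface interval. For $h\in C_c^\infty(\cI)$ and $f\in C_c^\infty(\R)$,
\begin{equation}\label{E:chain}
\tau\big(h(L)\,\delta f(L)\big)=J_L(hf').
\end{equation}
Moreover, there is a number $j(L)$ such that $J_L(g)=j(L)\int g$ for all $g\in C_c^\infty(\cI)$.
\end{lemma}

\begin{proof}
We have $\delta(L-z)^{-1}=-(L-z)^{-1}(\delta L)(L-z)^{-1}$. By \eqref{E:cyc},
$$\tau\big(h(L)\,\delta(L-z)^{-1}\big)=-\tau\big(\delta L\,h(L)(L-z)^{-2}\big).$$
Integration as in \eqref{E:HS} gives \eqref{E:chain}.

If $\int g=0$, then $g=f'$ with $f\in C_c^\infty(\cI)$. Choose $h\in C_c^\infty(\cI)$ equal to one near the support of $f$. Then
$$J_L(g)=\tau\big(h(L)\,\delta f(L)\big)=-\tau\big(f(L)\,\delta h(L)\big)=-J_L(fh')=0.\qedhere$$
\end{proof}

\begin{lemma}\label{L:hom}
Let $L_t$ be as in Lemma \ref{L:dec}(b). Suppose that $\cI$ is a surface interval of all $L_t$, with bounds uniform in $t$. Then $j(L_t)$ is constant.
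\end{lemma}

\begin{proof}
Let $\varphi$ increase smoothly from $0$ to $1$ within a compact subset of $\cI$. Set $u:=e^{2\pi\ri\varphi}-1$ and $U_t:=1+u(L_t)$. By \eqref{E:cyc} and Lemma \ref{L:chain},
$$\tau(U_t^*\delta U_t)=J_{L_t}(\bar uu')=2\pi\ri\,j(L_t).$$
For $V:=U_s^*U_t$, the Leibniz rule and \eqref{E:cyc} give
$$2\pi\ri\big(j(L_t)-j(L_s)\big)=\tau(V^*\delta V)=\tau\big((V-1)^*\delta(V-1)\big).$$
By Lemma \ref{L:dec}(b), the right-hand side is $O(|t-s|^2)$.
\end{proof}

\subsection{The Regularized Operator}

For $Q\in\fA_1$ define $c^s(Q):=\tau(Q[\delta_1^sQ,\delta Q])$. Let $s<s'$ and $\varphi:=\Lambda(x_1-s)-\Lambda(x_1-s')$. Expanding the commutators and using \eqref{E:cyc}, we find
\begin{equation}\label{E:shift}
\begin{aligned}
c^s(Q)-c^{s'}(Q)&=\ri\,\tau\big(Q[[Q,\varphi],\delta Q]\big)\\
&=\ri\,\tau\big(\varphi\,\delta(Q^3)\big)-3\ri\,\tau\big(\varphi\,Q(\delta Q)Q\big)=-3\ri\,\tau\big(\varphi\,Q(\delta Q)Q\big).
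\end{aligned}
\end{equation}
If $Q$ is a projection, then $Q(\delta Q)Q=0$. In this case $c(Q):=c^s(Q)$ does not depend on the position of the first switch and, by symmetry, not on that of the second.

\begin{lemma}\label{L:erg}
For a stationary medium and $0<|\kappa|<\kappa_0$ we have $2\pi\ri\,c(P_\kappa)=C_3$ almost surely. The exceptional set does not depend on the ultrafilter.
\end{lemma}

\begin{proof}
Write $P=P_\kappa$ and $Y(\theta):=\Tr(1_{\{0<x_3<1\}}P[\delta_1^0P,\delta P])$. The numbers $\tau_\ell(P[\delta_1^0P,\delta P])$ are the Birkhoff averages of the bounded function $Y$ under $T_{e_3}$. They converge almost surely to a function $\bar Y$ with $\mathbb E\bar Y=\mathbb EY$.

Replacing $\theta$ by $T_y\theta$ shifts the two switches and the window $\{|x_3|<\ell\}$. None of these shifts changes the limit. By ergodicity, $\bar Y=\mathbb EY$ almost surely. By stationarity,
$$\mathbb EY=\sum_{m_1,m_2\in\Z}\mathbb E\Tr\big(\chi_0P[\delta_1^{m_1}P,\delta_2^{m_2}P]\chi_0\big)=\cT\big(P[\partial_1P,\partial_2P]\big).$$
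Here we used $\sum_{n\in\Z}(\Lambda(s-n)-\Lambda(s'-n))=s-s'$, and the sums converge absolutely since $P\in\fA_1$. Theorem \ref{T:A}(b) completes the proof.
\end{proof}

\begin{proposition}\label{P:reg}
Let $W$ be a weight on $\cO$ which agrees with $W^\pm_{\theta_\pm}$ for $\pm x_1>a$. Let $\kappa\neq0$ be small enough for Theorem \ref{T:A}(a) to hold for both media. Then, near $\omega$,
$$j(M_\kappa)=\ri\big(c(P_\kappa^+)-c(P_\kappa^-)\big),$$
where $P^-_\kappa:=0$ if $\cO=\R^3_+$.
\end{proposition}

\begin{proof}
Take $F$ as in \eqref{E:F}, with $\eta$ and $w_+$ common to all weights involved. Set $Q:=F(M_\kappa)\in\fA_1$ and $Z:=Q-Q^2$.

By Lemma \ref{L:comp}, the operator $M_\kappa$ \emph{with the interface} has no spectrum in $(0,|\kappa|/w_+)$. Hence $Z=e(M_\kappa)$, where $e$ is the restriction of $F-F^2$ to the surface interval $(\omega-\eta,\omega+\eta)$. In particular, $Z\in\fA_1^1$. The Leibniz rule gives
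$$Q(\delta Q)Q=Q(\delta Q)Z+Z(\delta Q)Q-Q(\delta Z)Q\in\fA_1^{12}.$$
By \eqref{E:cyc}, we have $\tau(Q(\delta Z)Q)=-\tau(Z\,\delta(Q^2))=-2\tau(QZ\,\delta Q)$. Together with Lemma \ref{L:chain}, this yields
\begin{equation}\label{E:third}
\tau\big(Q(\delta Q)Q\big)=4\,\tau(QZ\,\delta Q)=4\,j(M_\kappa)\int_{\omega-\eta}^{\omega+\eta}F^2(1-F)F'\,\mathrm d\lambda=-\frac13\,j(M_\kappa).
\end{equation}

Next, $F(M_\kappa^\pm)=P_\kappa^\pm$, and Lemma \ref{L:dec}(a) gives
$$\|\chi_m(Q-P_\kappa^\pm)\chi_n\|_1\le C_N\langle m-n\rangle^{-N}\langle m_1\rangle^{-N}\qquad\text{for }\pm m_1\ge0.$$
The factor $\delta_1^s$ confines $c^s$, up to rapidly decaying tails, to cubes near the plane $x_1=s$. Therefore $c^s(Q)\to c(P_\kappa^\pm)$ as $s\to\pm\infty$. Letting $s\to-\infty$ and $s'\to\infty$ in \eqref{E:shift} and using \eqref{E:third}, we obtain $c(P_\kappa^-)-c(P_\kappa^+)=\ri\,j(M_\kappa)$.
\end{proof}

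\subsection{Non-Dispersive and Dispersive Media}

\begin{proof}[Proof of Theorem \ref{T:B}]
We prove (a) and (b) together. Let $\theta_\pm$ be such that $\omega$ lies in a gap and Lemma \ref{L:erg} holds for $\kappa=e_3/n$ and all large $n$. These are sets of full measure which do not depend on the junction.

1) Let $q=0$ and $\mathbb V=0$, so that $\mathbb M=M$. Take $\kappa=e_3/n$ with $n$ large. The operators $M_{t\kappa}$, $0\le t\le1$, have a common surface interval around $\omega$. Lemma \ref{L:hom}, Proposition \ref{P:reg} and Lemma \ref{L:erg} give
\begin{equation}\label{E:jM}
2\pi j(M)=2\pi j(M_\kappa)=C_3^+-C_3^-.
\end{equation}
The intersection of the two gaps is a surface interval of $M$. Lemma \ref{L:chain} now gives \eqref{E:BEC} on this interval.

2) In the general case let $W:=W(\cdot,\omega)$, and let $M$ be the operator with this weight. Set
$$\mathbb T:=\begin{pmatrix}1&0\\ \mathbb B_{22}^{-1}\mathbb B_{21}&1\end{pmatrix},\qquad G:=\mathbb T\,\mathbb W^{-1/2}.$$
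By \eqref{E:frozen}, we have $\mathbb B=\mathbb T^*(\omega W\oplus\mathbb B_{22})\mathbb T$. Also, $\mathbb T^*(R\oplus0)\mathbb T=R\oplus0$. Hence
$$\mathbb M-\omega=G^*\big((R-\omega W)\oplus(-\mathbb B_{22})\big)G$$
is admissible. Write $G=G_1U$ with $G_1>0$ and $U$ unitary, pointwise in $x$. Conjugation by $U$ commutes with all functions of $x$ and does not change the flux, so we may replace $G$ by $G_1$. Define
$$G_t:=tG_1+(1-t)(W^{-1/2}\oplus1),\qquad L_t:=G_t\big((R-\omega W)\oplus(-\mathbb B_{22})\big)G_t.$$
These operators are admissible with uniform bounds.

Let $L_t^\pm$ be obtained from $L_t$ by replacing $W$ with $W^\pm_{\theta_\pm}$ in the middle factor. If $\cO=\R^3_+$, we first extend $G_t$ and $\mathbb B_{22}$ to $\R^3$ by the identity. As $R-\omega W^\pm_{\theta_\pm}$ has a bounded inverse, the inverses of $L_t^\pm$ are uniformly bounded. Hence a small interval around zero is a surface interval of all $L_t$, and Lemma \ref{L:hom} gives $j(L_1)=j(L_0)$.

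Finally, $L_0=(M-\omega)\oplus(-\mathbb B_{22})$, and the second summand has no spectrum near zero. Thus $j(L_0)=j(M)$, and \eqref{E:BEC} follows from \eqref{E:jM} and Lemma \ref{L:chain}.

3) If $C_3^+\ne C_3^-$, then $g(\mathbb M)\ne0$ for all $g\in C_c^\infty(\cI)$ with $\int g\ne0$. Hence $\cI\subset\sigma(\mathbb M)$. If $C_2^+\ne C_2^-$, we first rotate about the $x_1$-axis. This proves (c).
\end{proof}

\section{Filling of the Gaps}\label{S:fill}

We compare two positions of the wall. If there were no surface spectrum at $\omega$, moving the wall could not change the number of modes below $\omega$. On the other hand, it removes a slab containing a positive density of such modes. This is the counting idea of \cite{MBRJ91,Ke05}. The deformation \eqref{E:Rk} ensures that no modes escape through frequency zero.

We write $M^s_{\theta,\kappa}$ for the deformation of $M_\theta^s$, where $\kappa_1=0$.

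\begin{lemma}\label{L:cont}
Assume a compact hull and let $f\in C_c^\infty((0,\infty))$. Then $f(M^s_{\theta,\kappa})$ is strongly continuous in $\theta$. It is norm continuous in $s$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
By the Kolmogorov--Riesz theorem, the translates of the reflected weights $\widetilde W_\theta$ have a compact closure $\widetilde\Theta$ in $L^1_{\rm loc}$. Let $\widetilde\cA$ be the algebra of this hull. For $h\in C_c^\infty((0,\infty))$ with $hf=f$, formula \eqref{E:refl} gives
$$f(M^0_{\theta,\kappa})=1_+\,f(\widetilde M_{\theta,\kappa})\,(1+\Gamma)\,h(\widetilde M_{\theta,\kappa})\,1_+.$$
By Proposition \ref{P:alg}, both functions of $\widetilde M_{\theta,\kappa}$ are elements of $\widetilde\cA$ evaluated at $\widetilde W_\theta$. This proves the strong continuity.

Each $K\in\widetilde\cA$ has the following properties, uniformly on $\widetilde\Theta$:
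\begin{itemize}
\item[i)] $\|(\sT_y-1)K\|\to0$ as $y\to0$,
\item[ii)] $\|1_{\{|x_1|<\varepsilon\}}K\|\to0$ as $\varepsilon\to0$,
\item[iii)] $\|K_{W'}-K_{W''}\|\to0$ as $\sup_m\|\chi_m(W'-W'')\|_{L^1}\to0$.
\end{itemize}
It suffices to check them on the generators \eqref{E:gen}. There i) is clear, ii) follows from the inequality in \eqref{E:moll}, and iii) follows from the uniform continuity of $a$.

By compactness, $s\mapsto\widetilde W_{T_{se_1}\theta}$ is continuous for the distance in iii), uniformly in $\theta$. Since
\begin{equation}\label{E:cov}
f(M^s_{\theta,\kappa})=\sT_{se_1}^*\,f\big(M^0_{T_{se_1}\theta,\kappa}\big)\,\sT_{se_1},
\end{equation}
the norm continuity follows from i)--iii), applied to $f(\widetilde M_\kappa)$ and $h(\widetilde M_\kappa)^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
(a) Suppose that an interval $[\omega-2\eta,\omega+2\eta]\subset(0,\infty)$ contains no spectrum of any $M^0_\theta$, and hence of any $M_\theta^s$. Fix $\kappa$ with $\kappa_1=0$ and $0<|\kappa|<\eta w_-$, and take $F$ as in \eqref{E:F}. By Lemma \ref{L:comp}, the operators $Q^s:=F(M^s_{\theta,\kappa})$ are projections. Set
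$$\Pi^s:=1_{\{x_1>s\}}F(M_{\theta,\kappa})1_{\{x_1>s\}}.$$
By Lemma \ref{L:dec}(a), the differences $Q^s-\Pi^s$ and $Q^s-Q^{s'}$ belong to $\fA_1^1$, uniformly in $\theta$.

For families in $\fA_1^1$ which are covariant under translations parallel to the wall, define the trace per unit area
$$\cT'(K):=\mathbb E\sum_{m_2=m_3=0}\Tr\chi_mK\chi_m.$$
It is positive, and by stationarity $\cT'(KK')=\cT'(K'K)$ for covariant $K'\in\fA_\infty$.

We use the algebra of pairs of projections from \cite{ASS94}. Let $D:=Q^s-Q^{s'}$ and $D':=1-Q^s-Q^{s'}$. Then $DD'=-D'D$ and $D^2+D'^2=1$. Consequently,
$$\cT'(D^{2k+1})-\cT'(D^{2k+3})=\cT'(D^{2k+1}D'^2)=0\qquad\text{for all }k\ge0.$$
If $|s-s'|$ is small, then $\|D\|\le1/2$ for all $\theta$ by Lemma \ref{L:cont}. Thus
$$|\cT'(D)|=|\cT'(D^{2k+1})|\le2^{1-2k}\,\cT'(D^2)\to0\qquad(k\to\infty).$$
Subdividing $[0,1]$, we obtain $\cT'(Q^0-Q^1)=0$.

By \eqref{E:cov} and stationarity, $\cT'(Q^0-\Pi^0)=\cT'(Q^1-\Pi^1)$. Hence
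$$0=\cT'(\Pi^0-\Pi^1)=\cT\big(F(M_\kappa)\big)\ge\cT\big(1_{(0,\omega-\eta]}(M_\kappa)\big).$$
The last term is positive by \eqref{E:IDS}, because $w_-(\omega-\eta)>|\kappa|$. This is a contradiction.

(b) Let $f\in C_c^\infty((0,\infty))$. If $f(M^0_\theta)=0$ for one $\theta$, then the same holds on its orbit under translations parallel to the wall. By Lemma \ref{L:cont} it holds on all of $\Theta$. So the positive spectrum does not depend on $\theta$, and the claim follows from (a). For a periodic medium, $\Theta$ is a torus, and the orbits are dense unless a non-zero vector of the dual lattice is orthogonal to the wall.

(c) By (b), we may assume that the normal is parallel to a vector of the dual lattice. Every point of $\Theta$ is then obtained, by a translation parallel to the wall, from a point $T_{se_1}\theta$ with $s$ in a fixed compact interval.

Suppose that $\omega\notin\sigma(M_\theta^s)$ for all $s$. For each $s$ choose $f\in C_c^\infty((0,\infty))$ with $f(\omega)=1$ and $f(M_\theta^s)=0$. By Lemma \ref{L:cont}, $\|f(M_\theta^{s'})\|<1/2$ for $s'$ near $s$. So the neighbourhood $\{|f|>1/2\}$ of $\omega$ contains no spectrum for these $s'$. By compactness, one neighbourhood of $\omega$ serves for all $s$, which contradicts (a).
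\end{proof}

\end{document}
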